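\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\osc{\operatorname{osc}}
\def\Tr{\operatorname{Tr}}
\def\Im{\operatorname{Im}}
\def\avg{\operatorname{avg}}

\begin{document}

\title{The density of states of a weakly disordered Dirac semimetal.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We perturb the lattice Dirac operator, in dimension $d\ge 2$, by independent
random charges of strength $\lambda$. We prove that the density of states at
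the Dirac point is exponentially small, and we find the order of the exponent:
it is $\lambda^{-2}$ for Gaussian charges, and $\lambda^{-d}$ for uniform ones.
Above an exponentially small energy, the states are counted as in the absence
of disorder.
\end{abstract}

\section{Introduction}\label{sec-intro}
This paper deals with the states that a weak random potential creates at a
Dirac point. We work on $\Z^d$, with $d\ge2$, and the model has two ingredients.
\begin{itemize}
\item[(i)] The hopping is the staggered, or $\pi$-flux, Dirac operator
\[
D\psi(y)=\frac1{2i}\sum_{j=1}^d(-1)^{y_1+\dots+y_{j-1}}
\big(\psi(y+e_j)-\psi(y-e_j)\big).
\]
Its $d$ terms anticommute, so $D^2$ is the Fourier multiplier $\sum_j\sin^2p_j$.
\item[(ii)] The charges $\{\eta(y),\,y\in\Z^d\}$ are independent, with density
proportional to $\exp(-|t|^\alpha)$, where $1\le\alpha\le\infty$. Thus
$\alpha=2$ is the Gaussian law, and $\alpha=\infty$ stands for the uniform law
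on $[-1,1]$.
\end{itemize}
The Hamiltonian and its density of states measure are
\begin{equation}\label{def-H}
H=D+\lambda\eta,\qquad
\nu_\lambda(J)=\E\,\langle\delta_o,1_J(H)\delta_o\rangle ,
\end{equation}
where $o$ is the origin. Translations preserve $D$ up to conjugation by signs,
so any site can replace $o$. Also, $\nu_\lambda$ is the weak limit of the mean
eigenvalue distributions on large tori of even side. For $\lambda>0$, it has a
bounded density $\rho_\lambda$ by Wegner's estimate \cite{wegner}. Without
disorder, the density vanishes at the {\it Dirac point} $E=0$. Indeed, if
$\omega_d$ is the volume of the unit ball,
\begin{equation}\label{free}
\nu_0([-E,E])\sim\omega_d\,(E/\pi)^d\quad\text{as }E\to0 .
\end{equation}

For $d=2,3$, let $\sigma_j$ be the Pauli matrices. Conjugation by
$\sigma_1^{y_1}\cdots\sigma_d^{y_d}$ turns $\sum_j\sigma_j\sin p_j+\lambda\eta$
into two copies of $H$. This is a standard lattice model of a disordered Dirac
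or Weyl semimetal, and the size of $\rho_\lambda(0)$ is an old question in
physics. Fradkin \cite{fradkin} argued that weak disorder leaves
$\rho_\lambda(0)=0$ when $d>2$, and produces a density $\exp(-c/\lambda^2)$
when $d=2$. Nandkishore, Huse and Sondhi \cite{NHS} then predicted that
{\it rare regions} produce a density $\exp(-c/\lambda^2)$ in $d=3$ as well, for
Gaussian disorder. Pixley, Huse and Das Sarma \cite{PHS} found numerical
support for this law. On the other hand, Buchhold, Diehl and Altland \cite{BDA}
concluded that, for a single cone in the continuum, rare regions do not
contribute at $E=0$. The debate is reviewed in \cite{PW}.

On the mathematical side, positivity of a density of states is accessible
through an argument of Wegner \cite{wegner} (see also \cite{HM}). The
difficulty is to show that it is small. General continuity estimates in
$\lambda$, such as \cite{HKS}, have errors which are powers of $\lambda$.
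Antinucci, Fresta and Porta \cite{AFP} established the irrelevance of weak
disorder for a hierarchical version of the three dimensional problem, and
Mastropietro \cite{mastro} treated a quasi-periodic potential. Related
questions have been studied by renormalized expansions for the Laplacian, near
the bottom of its spectrum. Elgart \cite{elgart} deals with $\Z^3$. Deng and
Shen \cite{DS} deal with a small logarithmic coupling in the critical dimension
four (see also Gabriel and Rosati \cite{GR}). For a lattice Dirac operator with
independent charges, we know of no upper bound on $\rho_\lambda(0)$ which
decays faster than all powers of $\lambda$. Since $0$ lies in the middle of the
spectrum, the positivity and convexity behind Lifshitz tails are not available.

We take our starting point from Asselah's study \cite{A} of the lower tails of
a charged polymer. There, the log-Laplace transform of the field is bounded by
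a quadratic function near $0$, and by a linear one at infinity. These two
regimes reduce the problem to a $q$-norm of the local times, the best $q$ being
the critical one. They also explain why, above a critical dimension, the
cheapest scenario is a ball where each site makes a fluctuation of order one.
Let us see what this gives for \eqref{def-H}.

\paragraph{Heuristics.}
Let $I$ be the Cram\'er transform of a charge. It is of order $t^2$ for small
$t$, and of order $|t|^\alpha$ for large $t$. A wave confined to a ball of
radius $r$ has kinetic energy $1/r$. To bring its energy to zero, as in
\cite{NHS}, we shift the charges of the ball by $1/(\lambda r)$. The cost, on
the logarithmic scale, is
\begin{equation}\label{heur}
r^d\,I\Big(\frac1{\lambda r}\Big)\approx
\begin{cases}
r^{d-2}\lambda^{-2}&\text{if } r\ge 1/\lambda,\\
r^{d-\alpha}\lambda^{-\alpha}&\text{if } 1\le r\le 1/\lambda .
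\end{cases}
\end{equation}
The first line shows that $d=2$ is critical, since all large radii have the
same cost. When $\alpha>d$, the radius $1/\lambda$ is optimal: each charge of
the ball moves by order one, and the cost is the volume. When $\alpha<d$, a few
large charges are cheaper. Thus, we expect a cost $\lambda^{-\beta}$, with
\[
\beta=\min(\alpha,d).
\]
Our main result confirms that no other mechanism is cheaper.

\begin{theorem}\label{th-dos}
Let $d\ge2$, $1\le\alpha\le\infty$ and $\kappa>0$. There are positive constants
$c^\pm,\lambda_0$ such that, for $0<\lambda\le\lambda_0$ and almost every $E$
with $|E|\le\exp(-\kappa\lambda^{-\beta})$,
\begin{equation}\label{main-1}
\exp\big(-c^-\lambda^{-\beta}\big)\le\rho_\lambda(E)\le
\exp\big(-c^+\lambda^{-\beta}\big).
\end{equation}
\end{theorem}

Outside an exponentially small window, the semimetal survives.

\begin{theorem}\label{th-weyl}
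Let $d\ge2$, $1\le\alpha\le\infty$ and $\epsilon>0$. There are
$\kappa,\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$ and all
$E\ge\exp(-\kappa\lambda^{-\beta})$,
\begin{equation}\label{main-2}
1-\epsilon\le\frac{\nu_\lambda([-E,E])}{\nu_0([-E,E])}\le1+\epsilon .
\end{equation}
\end{theorem}

\begin{remark}
For Gaussian charges, $\beta=2$ in every dimension. This is the exponent
predicted in \cite{fradkin} for $d=2$, and in \cite{NHS} for $d=3$. For uniform
charges, $\beta=d$. The range of energies in Theorem~\ref{th-weyl} is optimal
up to the value of $\kappa$: by \eqref{main-1} and \eqref{free}, the ratio in
\eqref{main-2} diverges at $E=\exp(-\kappa\lambda^{-\beta})$ when $\kappa$ is
large.
\end{remark}

\begin{remark}
We use the symmetry of the charges and the form of $D$, and we make no claim
about the continuum model of \cite{BDA}. Also, our constants $c^+$ and $c^-$ do
not match. We leave the following open.
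\end{remark}

\begin{conjecture}
Both $c^+$ and $c^-$ can be taken arbitrarily close to one constant
$c(d,\alpha)$, provided $\kappa$ is large and $\lambda_0$ is small.
\end{conjecture}

The proof uses no expansion in $\lambda$. The role of the local times of
\cite{A} is played by the response of a wave to a change of one charge. For an
operator of order one, the critical exponent is $d/(d-1)$. By duality, we
measure potentials in $\ell^d$, and the two regimes of $I$ give concentration
in this norm at speed $\lambda^{-\beta}$. We apply this to a matrix of
approximate zero modes, the {\it corrector}. If the corrector oscillates
little, it conjugates $H$ to a small perturbation of $D$. It is then a
Lipschitz function of the potential, and concentration shows that it oscillates
even less. Deriving regularity from correctors is an idea of Avellaneda and Lin
\cite{AL}. Estimating correctors through their sensitivity to the medium is
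familiar in stochastic homogenization, see Gloria and Otto \cite{GO}.

Section~\ref{sec-prel} gathers tools from probability and harmonic analysis.
Section~\ref{sec-corr} controls the corrector on exponentially large tori. The
upper bounds of both theorems are proved in Section~\ref{sec-ub}, and the lower
bounds in Section~\ref{sec-lb}.

\section{Preliminaries}\label{sec-prel}
Constants $c,C$ may depend on $d$, $\alpha$ and the Lebesgue exponents in use.
They never depend on $\lambda$ or on the size of a torus.

\subsection{Independent variables}
Let $\Gamma(\theta)=\log\E[e^{\theta\eta(o)}]$, and let $I$ be its Legendre
transform. The law of a charge is even and log-concave. For finite products of
such a law, Lata{\l}a and Wojtaszczyk \cite{LW} proved an infimum convolution
inequality, extending work of Talagrand and Maurey. It implies that, with a
universal $C$, for any Borel set $A$ and any $u>0$,
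\begin{equation}\label{LW}
P\Big(\inf_{a\in A}\sum_yI\Big(\frac{\eta(y)-a(y)}{C}\Big)\ge u\Big)
\le\frac{e^{-u}}{P(\eta\in A)} .
\end{equation}
We also use the Poincar\'e inequality, which holds for log-concave laws on $\R$
\cite{bobkov} and tensorizes: for locally Lipschitz $Z$,
\begin{equation}\label{poincare}
\operatorname{var}Z(\eta)\le C\,\E\sum_y|\partial_yZ(\eta)|^2 .
\end{equation}

\begin{lemma}\label{lem-conc}
Let $\lambda,t\in(0,1]$. If $P(\lambda\eta\in A)\ge1/2$, then
\[
P\Big(\inf_{V\in A}\|\lambda\eta-V\|_d\ge t\Big)\le
2\exp(-c\,t^d\lambda^{-\beta}).
\]
\end{lemma}
\begin{proof}
We separate the two regimes of $\Gamma$, as in \cite{A}. For $|\theta|\le1/2$,
we have $\Gamma(\theta)\le C\theta^2$. For $|\theta|\ge1/2$ and $\alpha>1$, we
have $\Gamma(\theta)\le C|\theta|^{\alpha'}$, where $1/\alpha+1/\alpha'=1$.
Hence $I(s)\ge cs^2\ge c|s|^d$ for $|s|\le1$, and $I(s)\ge c|s|^\beta$ for
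$|s|\ge1$. Since $\beta\le d$ and $|w(y)|\le\|w\|_d$, any vector $w$ satisfies
\[
\sum_yI(w(y))\ge c\sum_y|w(y)|^d\min(1,\|w\|_d^{\beta-d})
=c\min(\|w\|_d^d,\|w\|_d^\beta).
\]
It remains to apply \eqref{LW}.
\end{proof}

\subsection{On cells and singular integrals}
We group the sites into {\it cells} $2x+\{0,1\}^d$, and we set $n=2^d$. A wave
becomes a function of the cell $x$ with values in $\C^n$, and a potential
becomes a real diagonal matrix $V(x)$. For each of the $2d$ unit vectors $e$,
let $\nabla_ef(x)=f(x+e)-f(x)$. There are constant matrices $T_e$ such that
\[
D=\sum_eT_e\nabla_e,\qquad\text{and}\qquad D^2=\tfrac18\nabla^*\nabla .
\]
We often use the following product rule. For $H=D+V$, a matrix function $\Psi$
and a vector or matrix function $f$,
\begin{equation}\label{product}
H(\Psi f)(x)=(H\Psi)(x)f(x)+\sum_eT_e\Psi(x+e)\nabla_ef(x).
\end{equation}
It also holds for a vector function $\Psi$ and a scalar $f$.

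Let $\T=(\Z/L\Z)^d$ be a torus of cells, where $L\ge16$ is a power of two. For
a function on $\T$, we write $\bar f$ for its average, $\|f\|_p$ for its
$\ell^p$-norm, and $[f]_p=L^{-d/p}\|f\|_p$. A {\it cube} is a translate of
$\{1,\dots,r\}^d$ with $r\le L$. For a cube $B$, we denote by $3^jB$ the
concentric cube of side $3^jr$, or $\T$ itself if $3^jr>L$.

Let $G$ invert $\nabla^*\nabla$ on functions of average zero, and vanish on
constants. Define
\[
K=G\nabla^*,\qquad\Pi=\nabla K,\qquad\text{so that}\qquad
f-\bar f=K\nabla f,\quad\Pi\nabla f=\nabla f .
\]
The kernel of $G$ obeys the classical bounds
$|\nabla^kG(x)|\le C(1+|x|)^{2-d-k}$, for $k=1,2,3$. By Calder\'on--Zygmund
theory, the operators $\nabla_e\nabla_{e'}G$ are bounded on $\ell^p(\T)$ for
$1<p<\infty$, uniformly in $L$. Thus $\Pi$ is bounded. Since
$\nabla f=8\nabla GD(Df)$, we also have
\begin{equation}\label{elliptic}
[\nabla f]_p\le C[Df]_p .
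\end{equation}
Finally, Young's inequality gives
\begin{equation}\label{young}
[KY]_r\le CL[Y]_p,\qquad\text{when }1\le p\le r\le\infty
\text{ and }\frac1p-\frac1r<\frac1d .
\end{equation}
We refer to \cite{stein} for singular integrals, and for the inequalities of
John--Nirenberg and Fefferman--Stein used below.

\subsection{On matrices with small oscillation}
For invertible matrices, with $|\cdot|$ the operator norm, set
\[
\ell(A,B)=\log\big(1+\max(|AB^{-1}-1|,|BA^{-1}-1|)\big).
\]
This is a right-invariant distance, because $1+|AB-1|\le(1+|A-1|)(1+|B-1|)$.
For a function $\Phi$ from $\T$ to invertible matrices of a fixed size, define
\[
\osc_B\Phi=\frac1{|B|^2}\sum_{x,x'\in B}\ell(\Phi(x),\Phi(x')),\qquad
\|\Phi\|_*=\max\Big(\max_{B\text{ cube}}\osc_B\Phi,\
\overline{\ell(\Phi,1)}\Big).
\]

\begin{lemma}\label{lem-JN}
Fix $1\le k<\infty$. If $\|\Phi\|_*\le\delta$ and $\delta$ is small enough, then
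\begin{equation}\label{JN-1}
[\Phi^{\pm1}-1]_k\le C\delta,\qquad
\ell(\Phi(x),\Phi(x'))\le C\delta\log(2+|x-x'|).
\end{equation}
Moreover, each cube $B$ contains a cell $x_B$ such that
$A_B=\Phi\,\Phi(x_B)^{-1}$ satisfies
\begin{equation}\label{JN-2}
\big(\avg_{3^jB}|A_B^{\pm1}-1|^k\big)^{1/k}\le C\delta\,2^j
\qquad\text{for all }j\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
For a fixed invertible $A$, the scalar function $h=\ell(\Phi,A)$ has BMO norm
at most $\delta$, and $|(\Phi A^{-1})^{\pm1}-1|\le e^h-1$. Choose $x_B\in B$ so
that $\avg_Bh\le\delta$ for $A=\Phi(x_B)$. Then $\avg_{3^jB}h\le C\delta(j+1)$.
By the John--Nirenberg inequality, the left side of \eqref{JN-2} is at most
$C\delta(j+1)e^{C\delta j}$, which suffices. The choice $A=1$ and $B=\T$ gives
the first bound in \eqref{JN-1}. For the second, take $A=\Phi(x')$, and compare
the averages of $h$ along growing cubes centered at $x$ and at $x'$.
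\end{proof}

The next lemma is a matrix form of the commutator theorem of Coifman, Rochberg
and Weiss \cite{CRW}. We adapt Str\"omberg's proof of their theorem, which
appears in \cite{janson}. Here $Y=(Y_e)$, and $\Phi$ acts on each $Y_e$.

\begin{lemma}\label{lem-comm}
Fix $1<p<\infty$. If $\|\Phi\|_*\le\delta$ and $\delta$ is small enough, then
\[
[\Phi\Pi\Phi^{-1}Y-\Pi Y]_p\le C\delta\,[Y]_p .
\]
\end{lemma}
\begin{proof}
Let $g=\Phi\Pi\Phi^{-1}Y$ and $u=g-\Pi Y$. Fix $1<s_0<s<p$, and set
$\M_sg(x)=\max_{B\ni x}(\avg_B|g|^s)^{1/s}$. Take a cube $B$ containing $x$.
Since $\Pi$ commutes with constant matrices, we have $g=A_B\Pi A_B^{-1}Y$.
Therefore
\[
u=(1-A_B^{-1})g+\Pi(1_{3B}Z)+\Pi(1_{(3B)^c}Z),\qquad\text{with}\quad
Z=(A_B^{-1}-1)Y .
\]
We estimate each term with H\"older's inequality and \eqref{JN-2}. The modulus
of the first has average at most $C\delta\M_sg(x)$ on $B$. For the second, the
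boundedness of $\Pi$ on $\ell^{s_0}$ bounds this average by
$C(\avg_{3B}|Z|^{s_0})^{1/s_0}\le C\delta\M_sY(x)$. By the bound on
$\nabla^3G$, the third term varies on $B$ by at most
\[
C\sum_{j\ge1}3^{-j}\avg_{3^jB}|Z|\le C\delta\,\M_sY(x).
\]
Thus, the sharp maximal function of $u$ is at most $C\delta(\M_sg+\M_sY)$. The
Fefferman--Stein inequality and the maximal inequality give
$[u-\bar u]_p\le C\delta([g]_p+[Y]_p)$. Functions in the range of $\Pi$ have
average zero, so $\bar u$ is the average of $(1-\Phi^{-1})g$, and
$|\bar u|\le C\delta[g]_p$. We conclude by using $[g]_p\le[u]_p+C[Y]_p$.
\end{proof}

\section{The corrector.}\label{sec-corr}
In this section, $H=D+V$ acts on $\T$. Suppose that the compression of $H$ to
functions of average zero is invertible. Then there is a unique $n\times n$
matrix function $\Psi$, and a unique constant matrix $m$, such that
\begin{equation}\label{def-corr}
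H\Psi=m,\qquad\bar\Psi=1 .
\end{equation}
If, in addition, all the matrices $\Psi(x)$ are invertible, we set
\[
F(V)=\max\big(\|\Psi\|_*,\,L|m|\big).
\]
In all other cases, we set $F(V)=\infty$. The set $\{F<\infty\}$ is open, $F$
is continuous on it, and $F(0)=0$. We write $F=\max_iF_i$, where the $F_i$ are
the quantities $\osc_B\Psi$, $\overline{\ell(\Psi,1)}$ and $L|m|$. There are at
most $2L^{d+1}$ of them.

Only finitely many Lebesgue exponents occur in the paper. We fix $\delta_0>0$,
depending only on $d$, small enough for all of them. Our goal is the following.

\begin{proposition}\label{prop-flat}
For each $\delta\in(0,\delta_0]$, there is $c_1=c_1(\delta)>0$ such that
\[
P\big(F(\lambda\eta)>\delta\big)\le L^{-2d},\qquad\text{whenever}\quad
\log L\le c_1\lambda^{-\beta}.
\]
\end{proposition}

\subsection{Deterministic estimates}
We write a wave as $\psi=\Psi f$, and we treat two cases at once.
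\begin{itemize}
\item In the {\it vector case}, $f$ takes values in $\C^n$. We set $R=1$ and
$\Phi=\Psi$.
\item In the {\it matrix case}, $f$ takes values in $n\times n$ matrices. We
set $R=\Psi^{-1}$, and $\Phi(x)$ is the map $A\mapsto\Psi(x)A\Psi(x)^{-1}$,
acting on matrices with their Euclidean norm.
\end{itemize}
In both cases, $\|\Phi\|_*\le2\|\Psi\|_*$, and we set
$Y=\Phi\nabla f=\Psi(\nabla f)R$.

\begin{lemma}\label{lem-apriori}
Assume $F(V)\le\delta\le\delta_0$. Let $1<p<\infty$ and $p\le r\le\infty$, with
$1/p-1/r<1/d$. Then
\begin{gather}
[Y]_p\le C[DKY]_p,\qquad[f-\bar f]_r\le CL[Y]_p,\label{ap-1}\\
[(H\psi)R-DKY]_p\le C\delta\big([Y]_p+L^{-1}|\bar f|\big).\label{ap-2}
\end{gather}
If $\bar\psi=0$, or if $\psi$ vanishes on at least half of $\T$, then
\begin{equation}\label{ap-3}
L[Y]_p+[f]_r\le CL\,[(H\psi)R]_p .
\end{equation}
\end{lemma}
\begin{proof}
We have $Y=\Phi\Pi\Phi^{-1}Y$, so Lemma~\ref{lem-comm} gives
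$[Y-\Pi Y]_p\le C\delta[Y]_p$. Since $\Pi Y=\nabla KY$, the first bound in
\eqref{ap-1} follows from \eqref{elliptic}. For the second, write
$f-\bar f=K\Phi^{-1}Y$. Apply \eqref{young} with an exponent slightly smaller
than $p$, and then H\"older's inequality with \eqref{JN-1}.

By \eqref{product} and \eqref{def-corr},
\[
(H\psi)R=mfR+\sum_eT_e\Psi(\cdot+e)\Psi^{-1}Y_e,\qquad\text{whereas}\qquad
DKY=\sum_eT_e(\Pi Y)_e .
\]
By \eqref{JN-1}, $|\Psi(\cdot+e)\Psi^{-1}-1|\le C\delta$. Also,
$[mfR]_p\le C\delta L^{-1}[f]_{r'}$ for $r'$ slightly larger than $p$. This
proves \eqref{ap-2}.

If $\bar\psi=0$, then $\bar f$ is the average of $-\Psi(f-\bar f)$. If $\psi$
vanishes on half of $\T$, then $|\bar f|\le2[f-\bar f]_1$. In both situations,
$|\bar f|\le C[f-\bar f]_p\le CL[Y]_p$. The right side of \eqref{ap-2} is then
at most $C\delta[Y]_p$, and it can be absorbed in \eqref{ap-1}.
\end{proof}

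We record one more fact. If $\bar\psi=0$, then $\Psi^*H\psi$ has average
$m^*\bar\psi=0$. Thus, for a constant $b$,
\begin{equation}\label{constant}
\bar\psi=0\quad\text{and}\quad H\psi=\xi+b\qquad\Longrightarrow\qquad
b=-\overline{\Psi^*\xi}.
\end{equation}

We now vary the potential. A dot denotes the derivative at $t=0$ along $V+tW$.
Let $s_L=\sum_{x\in\T}(1+|x|)^{2-2d}$. It is of order $\log L$ for $d=2$, and
of order one for $d\ge3$.

\begin{lemma}\label{lem-lip}
There is $C_0\ge1$ with the following properties.
\begin{itemize}
\item[(i)] If $F(V)\le\delta_0$, then $L|\dot m|\le C_0\|W\|_d$, and each $F_i$
has slope at most $C_0\|W\|_d$ in the direction $W$.
\item[(ii)] The function $\min(F,\delta_0)$ is $C_0$-Lipschitz for
$\|\cdot\|_d$, on the space of all potentials.
\item[(iii)] If $F(V)\le\delta_0$, then $|\dot\Psi(x)|\le\sigma(x)\|W\|_2$,
where $\sigma$ does not depend on $W$, and $[\sigma]_2^2\le Cs_L$.
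\end{itemize}
\end{lemma}
\begin{proof}
The function $\dot\Psi$ has average zero, and $H\dot\Psi=-W\Psi+\dot m$. By
\eqref{constant}, $\dot m=\overline{\Psi^*W\Psi}$. We write $\dot\Psi=\Psi f$,
and we use \eqref{ap-3} in the matrix case. Since
$(H\dot\Psi)\Psi^{-1}=-W+\dot m\Psi^{-1}$, we obtain, for $p=2$ and for $p=d$,
\begin{equation}\label{response}
\|Y\|_p\le C\|W\|_p,\qquad L|\dot m|+[f]_p\le CL[W]_p\le C\|W\|_p .
\end{equation}

(i) Set $A=\Psi(x)\Psi(x')^{-1}$. By the triangle inequality for $\ell$, the
slope of $\ell(\Psi(x),\Psi(x'))=\ell(A,1)$ is at most $|\dot AA^{-1}|$.
Moreover, $\dot AA^{-1}=\Phi(x)(f(x)-f(x'))$. Let $B$ be a cube of side $r$,
and let $h=\Phi(x_B)f$, so that $\nabla h=A_B^{-1}Y$. We use \eqref{JN-2}, then
the Poincar\'e inequality on $B$, and then \eqref{JN-2} again:
\[
\begin{split}
\avg_{x,x'\in B}|A_B(x)(h(x)-h(x'))|
&\le Cr\big(\avg_B|\nabla h|^{3/2}\big)^{2/3}\\
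&\le Cr\big(\avg_B|Y|^d\big)^{1/d}\le C\|Y\|_d .
\end{split}
\]
The radius disappears because the exponent is critical. This bounds the slope
of $\osc_B\Psi$. Likewise, the slope of $\overline{\ell(\Psi,1)}$ is at most
$[\Phi f]_1\le C[f]_d$. Now (i) follows from \eqref{response}.

(ii) On $\{F\le\delta_0\}$, the inverse of the compression of $H$ is bounded
uniformly in $V$, by \eqref{constant} and \eqref{ap-3}. The matrices
$\Psi(x)^{\pm1}$ are uniformly bounded there too. Hence this set is closed, and
$\min(F,\delta_0)$ is continuous everywhere. Integrating (i) along segments
gives (ii).

(iii) Write $f=\bar f+K\Phi^{-1}Y$. By the Cauchy--Schwarz inequality and
\eqref{response}, we may take
\[
\sigma(x)^2=C|\Psi(x)|^2\Big(1+\sum_{x'}(1+|x-x'|)^{2-2d}|\Phi(x')^{-1}|^2\Big).
\]
By \eqref{JN-1} with $k=4$, its average is at most $Cs_L$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-flat}}
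Fix $\delta$, and set $t=\delta/(100C_0)$. Let
$\varepsilon_\lambda=2\exp(-c\,t^d\lambda^{-\beta})$ be the bound in
Lemma~\ref{lem-conc}. Assume $\log L\le c_1\lambda^{-\beta}$. By taking $c_1$
small, we make
\begin{equation}\label{small}
L^{2d}\varepsilon_\lambda\qquad\text{and}\qquad\lambda^2s_L
\end{equation}
as small as we wish. For $d=2$, this uses $\beta\le2$.

We keep $L$ fixed. The function
$\varphi(\lambda)=\E[\min(F(\lambda\eta),\delta)]$ is continuous by
Lemma~\ref{lem-lip}, and $\varphi(0)=0$. We claim that, when
$\log L\le c_1\lambda^{-\beta}$,
\begin{equation}\label{boot}
\varphi(\lambda)\le\delta/8\quad\Longrightarrow\quad
\varphi(\lambda)\le\delta/16 .
\end{equation}
By continuity, $\varphi\le\delta/8$ then holds on this whole interval of values
of $\lambda$, and the proposition follows from \eqref{boost} below. So, assume
$\varphi(\lambda)\le\delta/8$, and let $V=\lambda\eta$.

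\medskip\noindent{\it a) From the median to the tail.}

By Markov's inequality, $P(F\le\delta/4)\ge1/2$. Lemma~\ref{lem-conc} and
Lemma~\ref{lem-lip}(ii) yield
\begin{equation}\label{boost}
P(F>\delta/2)\le\varepsilon_\lambda .
\end{equation}

\noindent{\it b) Two means vanish by symmetry.}

In terms of sites, let ${\mathcal J}\psi(y)=\psi(-y)$, and let
$\tilde V(y)=-V(-y)$. Then $\tilde V$ has the law of $V$, and
$D+\tilde V=-{\mathcal J}(D+V){\mathcal J}$. Constant functions of the cell are
the $2$-periodic functions of the site, and the unitary map ${\mathcal J}$
fixes each of them. Applying ${\mathcal J}$ to the columns of \eqref{def-corr},
we find $m(\tilde V)=-m(V)$.

Let $\chi_0$ equal $1$ on $[0,\delta/2]$, vanish on $[3\delta/4,\infty]$, and
be affine in between. Set $\chi=\chi_0(F(V))\chi_0(F(\tilde V))$. This cutoff
is invariant under $V\mapsto\tilde V$, and under translations of the cells. The
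first invariance gives $\E[m\chi]=0$. By the second, $\E[(\Psi(x)-1)\chi]$ does
not depend on $x$. It is therefore zero, since $\bar\Psi=1$.

\medskip\noindent{\it c) Each $F_i$ is typically small.}

Since $\|W\|_d\le\|W\|_2$, the function $\chi$ is $C/\delta$-Lipschitz for
$\|\cdot\|_2$. We apply \eqref{poincare} to the entries of $Lm\chi$ and
$(\Psi(x)-1)\chi$, and we average over $x$. By Lemma~\ref{lem-lip} and
\eqref{JN-1},
\[
\E\Big[\big(L^2|m|^2+[\Psi-1]_2^2\big)\chi^2\Big]\le C\lambda^2s_L .
\]
Now, $\ell(\Psi,1)\le|\Psi-1|(1+|\Psi^{-1}|)$. By translation invariance and
\eqref{JN-1}, we get $\E[\ell(\Psi(x),1)\chi]\le C\lambda\sqrt{s_L}$ for every
$x$. Since $\osc_B\Psi\le2\avg_B\ell(\Psi,1)$, it follows that
$\E[F_i\chi]\le C\lambda\sqrt{s_L}$ for every $i$. Also,
$P(\chi\ne1)\le2\varepsilon_\lambda$ by \eqref{boost}. In view of
\eqref{small}, each set
\[
A_i=\{F\le\delta/2,\ F_i\le\delta/100\}
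\]
has probability at least $1/2$.

\medskip\noindent{\it d) All the $F_i$ are small together.}

Suppose that $V$ is at $\ell^d$-distance less than $t$ from a point of $A_i$.
On the segment joining them, $F<\delta$ by Lemma~\ref{lem-lip}(ii). Then
Lemma~\ref{lem-lip}(i) gives $F_i(V)\le\delta/50$. By Lemma~\ref{lem-conc} and
a union bound,
\[
\varphi(\lambda)\le\frac\delta{50}+2\delta L^{d+1}\varepsilon_\lambda
\le\frac\delta{16}.
\]
This proves \eqref{boot}.\qed

\section{Upper Bounds.}\label{sec-ub}
We identify a cube of $L^d$ cells in $\Z^d$ with $\T$, keeping its potential.
For a wave which vanishes outside the cube and near its boundary, $H\psi$ is
the same on $\Z^d$ and on $\T$.

\subsection{Upper bound in Theorem~\ref{th-weyl}}\label{sec-ubweyl}
As $\lambda\to0$, the measure $\nu_\lambda$ converges weakly to $\nu_0$, which
has no atom. So \eqref{main-2} holds for $E\ge E_0$ and small $\lambda$, for
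any fixed $E_0>0$. We may thus assume $E\le E_0$.

We choose, in this order, a small $\theta>0$, a large $M$, a small $E_0$, and a
small $\delta$. We set $\kappa=c_1(\delta)/2$. Given
$\exp(-\kappa\lambda^{-\beta})\le E\le E_0$, we take $L$ with $M\le LE<2M$. For
small $\lambda$, Proposition~\ref{prop-flat} applies to this $L$.

Let $\NN_H(E)$ be the number of eigenvalues of $H$ on $\T$ which lie in
$[-E,E]$. Counting Fourier modes gives
\begin{equation}\label{weyl}
\NN_D(E)\sim\omega_d\,(2LE/\pi)^d,\qquad\text{as }LE\to\infty
\text{ and }E\to0 .
\end{equation}

\noindent{\it a) Counting on the torus.}

Assume $F(V)\le\delta$. Let $\psi=\Psi f$ belong to the spectral subspace
$\{|H|\le(1+\theta)E\}$, with $[\psi]_2=1$. In the vector case, set
$u=\bar f+KY$. We have $|\bar f|\le C$ by \eqref{JN-1}. Then \eqref{ap-1} and
\eqref{ap-2} give $[Y]_2\le CE$, and $[H\psi-Du]_2\le C\delta E$. Next,
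\[
\psi-u=(\Psi-1)f+K(\Psi^{-1}-1)Y .
\]
H\"older's inequality, with \eqref{young}, \eqref{JN-1} and \eqref{ap-1}, gives
$[\psi-u]_2\le C\delta M$. For small $\delta$, the linear map $\psi\mapsto u$
is therefore injective on our subspace, and $[Du]_2\le(1+2\theta)E[u]_2$. By
the min-max principle for $D^2$, we get
$\NN_H((1+\theta)E)\le\NN_D((1+2\theta)E)$. When $F>\delta$, we bound $\NN_H$
by $(2L)^d$. Thus,
\begin{equation}\label{count}
\E\,\NN_H((1+\theta)E)\le\NN_D((1+2\theta)E)+1 .
\end{equation}

\noindent{\it b) Infinite volume.}

Let $L'=\lfloor(1-\theta)L\rfloor$, and work on a torus whose side is a large
multiple of $L'$. Cover it by cubes $\Lambda_a$ of side $L$, centered on a grid
of mesh $L'$. Choose scalar functions $\chi_a$, supported in $\Lambda_a$ and
vanishing near its boundary, with $\sum_a\chi_a^2=1$ and
$|\nabla\chi_a|\le C/(\theta L)$. By \eqref{product}, if $M\ge C\theta^{-2}$,
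\[
\Big(\sum_a\|H(\chi_a\psi)\|_2^2\Big)^{1/2}\le\|H\psi\|_2+\theta E\|\psi\|_2 .
\]
Suppose that $\psi\ne0$, and that each $\chi_a\psi$ is orthogonal to the
subspace $\{|H|\le(1+\theta)E\}$ of the torus $\Lambda_a$. Then
$\|H\psi\|_2>E\|\psi\|_2$. The number of eigenvalues in $[-E,E]$ is thus at
most the number of these orthogonality conditions. Letting the large torus
grow, we obtain
\[
\nu_\lambda([-E,E])\le(2L')^{-d}\,\E\,\NN_H((1+\theta)E)
\le(1+C\theta)\,\nu_0([-E,E]),
\]
by \eqref{count}, \eqref{weyl} and \eqref{free}.\qed

\subsection{Upper bound in Theorem~\ref{th-dos}}
Theorem~\ref{th-weyl} bounds the average of $\rho_\lambda$ over a small window.
To bound $\rho_\lambda$ itself, we show that the diagonal of the resolvent is
almost real. Let $L$ be the largest power of two with
\[
\log L\le\min\big(c_1(\delta_0),\kappa/d\big)\,\lambda^{-\beta}.
\]
Let $\Lambda$ be the cube of $L^d$ cells centered at the origin, and let
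$\gamma=1/20$. We first build an approximate fundamental solution.

\begin{lemma}\label{lem-green}
Assume that the potential in $\Lambda$ satisfies $F\le\delta_0$. There are
waves $v,\phi$ supported in $\Lambda$ such that $Hv=\delta_o+\phi$, the number
$v(o)$ is real, and
\[
\|v\|_\infty\le C,\qquad\|v\|_1\le CL^{1+\gamma},\qquad
\|\phi\|_\infty\le CL^{-d+2\gamma}.
\]
\end{lemma}
\begin{proof}
By \eqref{JN-1} with $k=d/\gamma$, we have $|\Psi|\le CL^\gamma$. On $\T$, let
$g=\Psi f$ be the function of average zero with $Hg=\delta_o+b$, for a constant
$b$. By \eqref{constant}, $|b|\le CL^{-d+\gamma}$. The number
$g(o)=\langle Hg,g\rangle$ is real. Define $p>1$ by $d/p=d-\gamma$. Then
$[Hg]_p\le CL^{-d+\gamma}$, and \eqref{ap-3}, with $r$ slightly larger than
$p$, gives
\begin{equation}\label{g-p}
\|Y\|_p\le C,\qquad|\bar f|+[g]_p\le CL^{1-d+\gamma}.
\end{equation}
In particular, $\|g\|_1\le CL^{1+\gamma}$. By \eqref{JN-1},
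$|\Psi(x)\Psi(x')^{-1}|\le(2+|x-x'|)^{1/2}$. Since $f=\bar f+K\Psi^{-1}Y$, we
get
\[
|g(x)|\le CL^\gamma|\bar f|+C\sum_{x'}(1+|x-x'|)^{-1/2}|Y(x')|\le C,
\]
because the exponent conjugate to $p$ is $20d$.

Now fix $x$ with $|x|_\infty\ge L/10$. Take cubes $B_0\supset\dots\supset B_d$
centered at $x$, whose sides decrease evenly from $L/10$ to $L/20$. On $B_0$,
we have $Hg=b$. Define $p_j$ by $1/p_j=(1-j/d)/p$, so that
$1/p_j-1/p_{j+1}<1/d$. Apply \eqref{ap-3} to the product of $g$ and a cutoff
between $B_{j+1}$ and $B_j$. With \eqref{product}, this gives
\[
[1_{B_{j+1}}f]_r\le C\big(L|b|+[1_{B_j}g]_{p_j}\big).
\]
Here $r$ is slightly larger than $p_{j+1}$ if $j<d-1$, and $r=\infty$ if
$j=d-1$. For $j<d-1$, H\"older's inequality transfers the bound to
$[1_{B_{j+1}}g]_{p_{j+1}}$. Starting from \eqref{g-p}, we reach
$|f(x)|\le CL^{1-d+\gamma}$ in $d$ steps. Hence $|g(x)|\le CL^{1-d+2\gamma}$.

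Finally, let $\chi$ equal $1$ for $|x|_\infty\le L/8$ and vanish for
$|x|_\infty\ge L/4$, with $|\nabla\chi|\le C/L$. We take $v=\chi g$ and
$\phi=\chi b+\sum_eT_e\,g(\cdot+e)\nabla_e\chi$.
\end{proof}

Fix $z\in\C$ with $\Im z>0$ and $|z|\le2L^{-d}$. Set
$\G=\langle\delta_o,(H-z)^{-1}\delta_o\rangle$.

\medskip\noindent{\it a) A collective shift of the charges.}

We attach a weight $w(y)\in(0,1]$ to each site of $\Lambda$, and we set $w=0$
elsewhere. If $\alpha<\infty$, we take $w=1$ on $\Lambda$. If $\alpha=\infty$,
the charges close to $\pm1$ must move less. In that case, choose smooth
functions $\theta_k\ge0$, $k\in\Z$, on dyadic intervals accumulating at $\pm1$,
with
\[
\sum_k\theta_k^2=\tfrac12\,1_{(-1,1)},\qquad\int\theta_k^2\asymp2^{-|k|},\qquad
\int(\theta_k')^2\le C2^{|k|}.
\]
Sample $\eta(y)$ by drawing a label $k$ with probability $\int\theta_k^2$, and
then a charge with density proportional to $\theta_k^2$. Set $w(y)=2^{-|k|}$.

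In both cases, $P(w(y)<s)\le Cs$, and
$\E[w(y)^{-1};\,w(y)\ge L^{-d-1}]\le C\log L$. A union bound and Markov's
inequality show that
\begin{equation}\label{weights}
\sum_{y\in\Lambda}w(y)^{-1}\le L^{d+\gamma},
\end{equation}
except with probability $CL^{-\gamma/2}$.

Given the labels, a shift of $\eta(y)$ by $sw(y)$ changes its law by at most
$Cs^2$ in squared Hellinger distance. For $\alpha<\infty$, this holds because
the square root of the density is in $H^1(\R)$. Squared Hellinger distances are
subadditive over products. Let $t$ be an independent uniform variable on
$[0,\tau]$, where $\tau=L^{-d+1/2}$. Then the total variation distance between
the laws of $\lambda\eta+tw$ and $\lambda\eta$ is at most
\begin{equation}\label{tv}
CL^{d/2}\tau/\lambda\le C\lambda^{-1}L^{-1/2}.
\end{equation}

\noindent{\it b) The resolvent is almost real.}

Fix charges and labels for which $F\le\delta_0$ and \eqref{weights} hold. Let
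$G_t=(H+tw-z)^{-1}$, and let $\phi_z=\phi-zv+twv$. We have
$\delta_o=(H+tw-z)v-\phi_z$, and the same identity holds with the conjugate
$z^*$ in place of $z$. Therefore
\begin{equation}\label{resolvent}
\langle\delta_o,G_t\delta_o\rangle=v(o)-\langle v,\phi_z\rangle
+\langle\phi_{z^*},G_t\phi_z\rangle .
\end{equation}
By Lemma~\ref{lem-green},
$|\langle v,\phi_z\rangle|\le CL^{1+\gamma}\tau\le CL^{-1/4}$.

On $\ell^2(\Lambda)$, the resolvent identity gives
$w^{1/2}G_tw^{1/2}=(A+t)^{-1}$, where the matrix $A$ does not depend on $t$ and
has negative imaginary part. The weak-$L^1$ bound for dissipative operators
\cite[Lemma 3.1]{AENSS} then gives, for fixed $\xi,\xi'$ supported in $\Lambda$
and $u>0$,
\begin{equation}\label{weak}
\operatorname{Leb}\{t:\ |\langle\xi,G_t\xi'\rangle|>u\}\le
\frac Cu\,\|w^{-1/2}\xi\|_2\,\|w^{-1/2}\xi'\|_2 .
\end{equation}
The last term of \eqref{resolvent} is bounded by four terms
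$|\langle\xi,G_t\xi'\rangle|$, with $\xi,\xi'$ among $\phi-zv$, $\phi-z^*v$ and
$\tau wv$. Each of these vectors satisfies
$\|w^{-1/2}\xi\|_2^2\le C\tau L^{-1/4}$. Indeed, the first two give
$CL^{-2d+4\gamma}L^{d+\gamma}$, and the third gives $C\tau^2L^{1+\gamma}$. By
\eqref{weak},
\[
|\langle\delta_o,G_t\delta_o\rangle-v(o)|\le L^{-1/8},
\]
except for a set of $t$ of probability $CL^{-1/8}$. Recall that $v(o)$ is real
and bounded. We combine this with Proposition~\ref{prop-flat}, \eqref{weights}
and \eqref{tv}. For the unshifted operator, and some constant $C_1$, we obtain
\begin{equation}\label{almost-real}
P\big(|\G|\le C_1,\ \Im\G\le L^{-1/8}\big)\ge1-C\lambda^{-1}L^{-\gamma/2}.
\end{equation}

\noindent{\it c) Integration over the charge at the origin.}

Let $\G_0$ be the value of $\G$ when $\eta(o)$ is replaced by $0$. Then
\[
\G=\frac{\G_0}{1+\lambda\eta(o)\G_0},\qquad
\G_0=\frac{\G}{1-\lambda\eta(o)\G},\qquad
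\int_\R\Im\G\;d\eta(o)=\frac\pi\lambda .
\]
Let $\Omega_0=\{|\G_0|\le2C_1,\ \Im\G_0\le4L^{-1/8}\}$, an event independent of
$\eta(o)$. Let $\Omega_1=\{\lambda|\eta(o)|\le1/(4C_1)\}$. The intersection of
$\Omega_1$ with the event in \eqref{almost-real} is contained in $\Omega_0$.
Hence
\[
P(\Omega_0^c)\le C\lambda^{-1}L^{-\gamma/2}+C\exp(-c\lambda^{-\beta}).
\]
On $\Omega_0\cap\Omega_1$, we have $\Im\G\le16L^{-1/8}$. On $\Omega_0^c$, we
integrate first over $\eta(o)$, whose density is bounded. We do the same on
$\Omega_1^c$, where this density is at most $C\exp(-c\lambda^{-\beta})$. For
small $\lambda$, our choice of $L$ gives
\[
\E[\Im\G]\le16L^{-1/8}+\frac C\lambda\Big(P(\Omega_0^c)
+e^{-c\lambda^{-\beta}}\Big)\le\exp(-c^+\lambda^{-\beta}).
\]
For almost every $E$, the left side tends to $\pi\rho_\lambda(E)$ as $z$
approaches $E$ vertically. Since $\exp(-\kappa\lambda^{-\beta})\le L^{-d}$,
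this proves the upper bound in \eqref{main-1}.\qed

\section{Lower Bounds.}\label{sec-lb}
Two kinds of states contribute. For Theorem~\ref{th-weyl}, we use free waves
multiplied by the corrector, in typical cubes. For Theorem~\ref{th-dos}, we use
the rare regions of the heuristics.

\subsection{Lower bound in Theorem~\ref{th-weyl}}
We choose $\theta,M,E_0,\delta,\kappa$ and $L$ as in Section~\ref{sec-ubweyl}.
Inside a cube of side $L$, consider the concentric cube of side $L-4$. Let
${\mathcal S}$ be spanned by the Dirichlet eigenfunctions of $D^2$ in the
smaller cube, with eigenvalue at most $(1-\theta)^2E^2$. Their components are
products of sines. Hence $\dim{\mathcal S}\ge(1-C\theta)\omega_d(2LE/\pi)^d$,
and for $f\in{\mathcal S}$,
\[
[Df]_2\le(1-\theta)E[f]_2,\qquad
\|f\|_\infty+L\|\nabla f\|_\infty\le C_M[f]_2 .
\]
Assume $F(V)\le\delta$. By \eqref{product} and \eqref{JN-1},
\[
[\Psi f-f]_2+L\,[H(\Psi f)-Df]_2\le C_M\delta\,[f]_2 .
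\]
For small $\delta$, we get $\|H\psi\|_2\le E\|\psi\|_2$ for all
$\psi\in\Psi{\mathcal S}$.

Now tile a large torus by cubes of side $L$, and take these spaces in all cubes
where $F\le\delta$. Waves from distinct cubes have disjoint supports, and so do
their images under $H$. The min-max principle for $H^2$ and
Proposition~\ref{prop-flat} yield
\[
\nu_\lambda([-E,E])\ge(1-L^{-2d})\,\frac{\dim{\mathcal S}}{(2L)^d}
\ge(1-C\theta)\,\nu_0([-E,E]).
\]
Since $\theta$ is arbitrarily small, Theorem~\ref{th-weyl} is proved.\qed

\subsection{Lower bound in Theorem~\ref{th-dos}}
Following Wegner \cite{wegner}, we push an eigenvalue across the energy $E$ by
shifting the charges in a cube. A test function lets us use the cubes suggested
by \eqref{heur}.

We work on a large torus, and denote its mean eigenvalue distribution by $\nu$.
Let $B$ be a cube of $r^d$ cells, with $r\ge5$. It has $N=(2r)^d$ sites. There
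is a unit vector $\psi$ such that $\psi$ and $D\psi$ are supported in $B$, and
$\|D\psi\|_2\le C_2/r$. Let $\Omega$ be the event that $|\eta|\le1/4$ on $B$.
Let $J\subset[-\lambda/8,\lambda/8]$ be a closed interval, and let $S$ satisfy
\begin{equation}\label{cond-S}
\lambda S\ge\frac{C_2}r+\frac{3\lambda}8 .
\end{equation}

On $\Omega$, we have $\|(H-E)\psi\|_2\le\lambda S$ for all $E\in J$. We claim
that $E$ is then an eigenvalue of $H+t1_B$, for some $|t|\le\lambda S$. If $E$
is an eigenvalue of $H$, we take $t=0$. Otherwise, the self-adjoint matrix
$1_B(H-E)^{-1}1_B$ maps $(H-E)\psi$ to $\psi$. So it has an eigenvector $u$
with eigenvalue $-1/t$, where $|t|\le\lambda S$. The vector $(H-E)^{-1}u$ is
annihilated by $H+t1_B-E$, which proves the claim.

The eigenvalues of $H+t1_B$ form analytic branches $E_k(t)$. The derivative
$E_k'(t)\ge0$ is the mass of the corresponding eigenvector in $B$. By the
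claim, these branches cover $J$. Thus, on $\Omega$,
\[
\int_{-\lambda S}^{\lambda S}\Tr\big(1_B1_J(H+t1_B)\big)\,dt
=\sum_k\int_{-\lambda S}^{\lambda S}E_k'(t)\,1_J(E_k(t))\,dt\ge|J| .
\]
On $\Omega$, a shift of the charges of $B$ by $s\in[-S,S]$ multiplies their
joint density by at least $\exp(-N(S+1/4)^\alpha)$. For $\alpha=\infty$ and
$S=1/2$, this factor is $1$. Also, $P(\Omega)\ge e^{-CN}$. We change variables,
and average over $s$, to get
\begin{equation}\label{low}
N\nu(J)=\E\Tr\big(1_B1_J(H)\big)\ge\frac{|J|}{2\lambda S}\,
\exp\Big(-CN-N\big(S+\tfrac14\big)^\alpha\Big).
\end{equation}
Since $J$ is closed, this bound passes to the weak limit $\nu_\lambda$. It
remains to choose $r$ and $S$ satisfying \eqref{cond-S}.
\begin{itemize}
\item If $\alpha\ge d$, we take $S=1/2$ and $r=\lceil8C_2/\lambda\rceil$. The
cost in \eqref{low} is at most $C\lambda^{-d}$.
\item If $\alpha<d$, we take $r=5$ and $S=C_2/\lambda$. The cost is at most
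$C\lambda^{-\alpha}$.
\end{itemize}
In both cases, $\nu_\lambda(J)\ge|J|\exp(-c^-\lambda^{-\beta})$ for small
$\lambda$. The lower bound in \eqref{main-1} follows, for almost every
$|E|\le\lambda/8$.\qed

\end{document}
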